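\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\vol}{\operatorname{vol}}

\title{Vertical indices of Lie algebra representations\\ and Hilbert series of invariant polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertical Jordan--Kronecker indices $\vv_1\le\dots\le\vv_q$ of a Lie algebra representation are known to be lower bounds for the degrees of algebraically independent invariants. We show that they also bound the whole Hilbert series of invariants from above. We then prove a converse to the known estimate: either the first $j$ lower bounds are attained by actual invariants, or the bound on the Hilbert series improves by an explicit factor. This factor is optimal for every value of $\vv_j$. Both results hold for arbitrary representations, and extend to semi-invariants of any fixed weight. It follows that, in the absence of proper semi-invariants, the algebra of invariants is polynomial exactly when the leading coefficient of its Hilbert series exceeds an explicit threshold.
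\end{abstract}

\tableofcontents

\section{Introduction}

Jordan--Kronecker invariants came to Lie theory from bi-Hamiltonian geometry. Bolsinov and Zhang \cite{BZ} defined them through the coadjoint representation, and Bolsinov, Izosimov and Kozlov \cite{BIK} extended the definition to any representation $\rho:\g\to\gl(V)$. Here and below, Lie algebras and their representations are complex and finite-dimensional. A point $x\in V$ gives an operator $R_x:\g\to V$, $\xi\mapsto\rho(\xi)x$, and one looks at the Kronecker normal form of the pencil $R_{a+\lambda b}$ for generic $a,b\in V$. The heights $\vv_1\le\dots\le\vv_q$ of its vertical blocks are the \emph{vertical indices} of $\rho$. Their number $q$ is the codimension of a generic orbit.

The main theorem of \cite{BIK}, due to Vorontsov \cite{Vor} in the coadjoint case, says that algebraically independent invariants, ordered by degree, satisfy $\deg f_i\ge\vv_i$. If there are $q$ of them and all these bounds are attained, they freely generate the algebra of invariants $A=\C[V]^\g$. The converse holds when $\rho$ has no proper semi-invariants. These results refine earlier ones on the sum of the degrees \cite{KL,OVdB,JS}, and methods for computing the indices were developed further in \cite{Koz1,Koz2}. The theorems of \cite{BIK} start from a given system of independent invariants. They do not say when invariants of degrees $\vv_i$ exist, and the estimate does not apply to algebraically dependent invariants.

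The present paper treats both questions. Let $m\le q$ be the transcendence degree of $A$, and let $H_A(z)$ be its Hilbert series. We first bound the sum of the degrees of any \emph{linearly} independent invariants (Theorem~\ref{T:bound}), and deduce that
\[
H_A(z)\le\prod_{i=1}^m\frac1{1-z^{\vv_i}},\qquad 0<z<1.
\]
Our main result (Theorem~\ref{T:gap}) says that for each $j\le m$, either there exist algebraically independent invariants of degrees exactly $\vv_1,\dots,\vv_j$, or
\begin{equation}\label{introgap}
H_A(z)\le\frac{(1-z^{\vv_j})(1-z^{\vv_j+2})}{(1-z^{\vv_j+1})^2}\,\prod_{i=1}^m\frac1{1-z^{\vv_i}},\qquad 0<z<1.
\end{equation}
No hypothesis on $\rho$ is needed, and $A$ need not be finitely generated. Letting $z\to1$, we obtain a criterion for $A$ to be freely generated that involves no generators (Theorem~\ref{T:poly}). We also improve the inequality $\prod\deg f_i\ge\prod\vv_i$ by a factor equal to the number of components of a generic level set of the $f_i$ (Corollary~\ref{C:product}). Section~\ref{S:examples} shows that, for every value of $\vv_j$, there is a representation for which \eqref{introgap} is an identity. It also disproves two natural strengthenings of our results.

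The proof of the first bound counts polynomials by their order of vanishing along a line. This kind of count is classical \cite{Har68}, and was recently combined with splitting types of rational curves by Li and Miao \cite{LM} to find the second largest volume of a K-semistable Fano manifold. Lowest-order terms of invariants also play a central role in \cite{PPY}. The additional step needed for \eqref{introgap} is to adjoin an auxiliary variable. It converts the non-existence of an invariant into a non-trivial affine line bundle over the punctured plane, an object studied in \cite{DF}, and such a bundle carries few functions.

\section{Polynomials attached to a family of covectors}\label{S:model}

This section contains the algebraic facts on which the proofs rest. No Lie algebra is involved yet. For a graded space $L$ we put $H_L(z)=\sum_d\dim L_d\,z^d$, and we write $\preceq$ for coefficientwise inequality of power series.

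Let $S$ be the ring of polynomials in $y\in V$ and two scalar variables $s,t$, graded by total degree. Let $e_1,\dots,e_m$ be homogeneous $V^*$-valued polynomials in $s,t$, of degrees $k_1-1\le\dots\le k_m-1$, that are \emph{linearly independent at every point $(s,t)\ne(0,0)$}. Put
\[
u_i=\langle e_i(s,t),y\rangle,\qquad P=\C[s,t,u_1,\dots,u_m],\qquad D_0F=d_yF\wedge e_1\wedge\dots\wedge e_m .
\]
The polynomials $s,t,u_1,\dots,u_m$ are algebraically independent and $\deg u_i=k_i$, so
\[
H_P(z)=\frac1{(1-z)^2}\prod_{i=1}^m\frac1{1-z^{k_i}}.
\]

We use the rings $C_1=\C[s^{\pm1},t]$, $C_2=\C[s,t^{\pm1}]$ and $C_0=\C[s^{\pm1},t^{\pm1}]$. The covectors $e_i(1,\lambda)$ are independent for all $\lambda$, so they extend to a basis of $V^*\otimes\C[\lambda]$. The same is true of the $e_i(\lambda,1)$. Hence over each $C_l$ the functions $u_i$ extend to a system of linear coordinates $(u,\zeta)$ on $V$. In these coordinates
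\begin{equation}\label{local}
D_0F=\sum_j\frac{\partial F}{\partial\zeta_j}\,d_y\zeta_j\wedge d_yu_1\wedge\dots\wedge d_yu_m ,
\end{equation}
so the kernel of $D_0$ on $C_l[y]$ is $C_l[u]$.

\begin{lemma}\label{L:kernel}
The kernel of $D_0$ on $S$ is $P$.
\end{lemma}
\begin{proof}
It equals $C_1[u]\cap C_2[u]$, and $C_1\cap C_2=\C[s,t]$.
\end{proof}

We now adjoin a variable $w$, on which $D_0$ does not act, and perturb the equation $D_0g=0$.

\begin{lemma}\label{L:leading}
Let $c\in S\otimes\Lambda^{m+1}V^*$, and assume that $c\notin D_0(S)$. If $g=g_0+g_1w+\dots+g_nw^n\in S[w]$ satisfies
\begin{equation}\label{twisted}
D_0g=c\,\partial_wg,
\end{equation}
then $g_n\in(s,t)^nP$.
\end{lemma}
\begin{proof}
The coefficient of $w^n$ in \eqref{twisted} gives $D_0g_n=0$, so $g_n\in P$. We may therefore assume that $n\ge1$ and $g_n\neq0$. The next coefficient gives $D_0g_{n-1}=ng_nc$.

Let $l=1$ or $2$. By \eqref{local}, all derivatives $\partial g_{n-1}/\partial\zeta_j$ are divisible by $g_n$ in $C_l[u,\zeta]$. Since $g_n$ does not depend on $\zeta$, the function
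\[
h_l=\frac{g_{n-1}-g_{n-1}|_{\zeta=0}}{ng_n}
\]
belongs to $C_l[y]$, and $D_0h_l=c$. By \eqref{twisted}, substituting $w-h_l$ for $w$ in $g$ gives a polynomial killed by $D_0$. Thus $g=G_l(w+h_l)$, where $G_l$ is a polynomial over $C_l[u]$ with leading coefficient $g_n$. The difference $\eta=h_2-h_1$ lies in $C_0[u]$, and
\[
G_1(w)=G_2(w+\eta).
\]
If we had $\eta=\eta_1+\eta_2$ with $\eta_l\in C_l[u]$, then $h=h_1+\eta_1=h_2-\eta_2$ would be an element of $S$ with $D_0h=c$. So $\eta$ contains a monomial in which both $s$ and $t$ have negative exponents.

Put $K=\C(u_1,\dots,u_m)$ and $O=K[s,t]$. Let $E_j$ be the $O$-module of those $G\in O[s^{-1}][w]$ of degree at most $j$ in $w$ for which $G(w-\eta)\in O[t^{-1}][w]$. In particular, $G_1\in E_n$. By its definition, $E_j$ is the module of sections of a vector bundle $\mathcal E_j$ on the punctured plane $\mathbb A^2_K\setminus\{0\}$, and multiplication identifies $\mathrm{Sym}^j\mathcal E_1$ with $\mathcal E_j$. The sections of a vector bundle on the punctured plane form a finitely generated reflexive $O$-module, which is projective because $O$ is regular of dimension two \cite[\S1]{Har80}. Hence the multiplication map $\mathrm{Sym}^nE_1\to E_n$ is a map of projective modules that is bijective away from the origin, and so it is bijective. It follows that $g_n\in I^n$, where $I\subset O$ is the ideal formed by the coefficients of $w$ in the elements of $E_1$.

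If $p\in I$, then $p\eta\in O[s^{-1}]+O[t^{-1}]$. Among the monomials $s^{-\alpha}t^{-\beta}$ with $\alpha,\beta\ge1$ that occur in $\eta$, take one with maximal $\alpha+\beta$. Its coefficient in $p\eta$ is zero, and is also equal to $p(0,0)$ times its coefficient in $\eta$. So $p(0,0)=0$. Therefore $I\subset(s,t)O$, and $g_n\in(s,t)^nO\cap P=(s,t)^nP$.
\end{proof}

\begin{corollary}\label{C:count}
Let $c$ be as in Lemma~\ref{L:leading}, and give $w$ a degree $k\ge1$. Let $N_d$ be the dimension of the space of homogeneous solutions of \eqref{twisted} of degree $d$. Then
\[
\sum_dN_dz^d\preceq\frac{1-z^{k+2}}{(1-z^{k+1})^2}\,H_P(z).
\]
\end{corollary}
\begin{proof}
Filter the solutions by their degree in $w$. By Lemma~\ref{L:leading}, the $n$-th quotient embeds into the part of $(s,t)^nP$ of degree $d-nk$. The Hilbert series of $(s,t)^nP$ is $z^n(1+n(1-z))H_P(z)$, and
\[
\sum_{n\ge0}z^{n(k+1)}\bigl(1+n(1-z)\bigr)=\frac{1-z^{k+2}}{(1-z^{k+1})^2}.\qedhere
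\]
\end{proof}

\section{Initial forms of invariants along a generic plane}\label{S:initial}

We return to a representation $\rho:\g\to\gl(V)$ with vertical indices $\vv_1\le\dots\le\vv_q$, and keep the notation $A=\C[V]^\g$. A polynomial $F$ is a \emph{semi-invariant of weight} $\chi\in\g^*$ if $\langle dF(x),\rho(\xi)x\rangle=\chi(\xi)F(x)$ for all $\xi\in\g$. It is \emph{proper} if $F\ne0$ and $\chi\ne0$. We begin by recalling what we need from \cite{BIK}.

\begin{proposition}[{\cite[Proposition 2.13]{BIK}}]\label{P:minimal}
Let $(a,b)\in V\times V$ be generic, and let $e_1,\dots,e_m$ be as in Section~\ref{S:model}. If $R_{sa+tb}^*\,e_i(s,t)=0$ for all $i$, then $m\le q$ and $k_i\ge\vv_i$.
\end{proposition}

When $m=q$ we have $k_i=\vv_i$. Indeed, the $e_i$ and the solutions supplied by the vertical Kronecker blocks then give two splittings of one vector bundle on $\mathbb P^1$.

\begin{theorem}[{\cite[Theorems 5.1 and 5.11]{BIK}}]\label{T:BIK}
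Let $f_1,\dots,f_m\in A$ be algebraically independent, with $\deg f_1\le\dots\le\deg f_m$. Then $\deg f_i\ge\vv_i$. If $m=q$, the $f_i$ are homogeneous and generate $A$, and $\rho$ has no proper semi-invariants, then $\deg f_i=\vv_i$.
\end{theorem}

Our results apply to the following spaces of polynomials.

\begin{definition}
A non-zero graded subspace $L\subset\C[V]$ is \emph{admissible} if it consists of semi-invariants of a single weight, possibly zero. Its \emph{rank} is the transcendence degree of the field generated by the ratios of its non-zero elements. We denote by $B_L$ the algebra of all polynomials that are algebraic over this field.
\end{definition}

For example, a graded subalgebra $L\subset A$ is admissible. Its rank is its transcendence degree, and $B_L$ is its algebraic closure in $\C[V]$.

For the rest of this section, fix an admissible $L$ of rank $m\ge1$ and a non-zero homogeneous $F_0\in L$. Choose algebraically independent ratios $\varphi_1,\dots,\varphi_m$ of homogeneous elements of $L$. They are rational invariants. Write
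\[
d\varphi_1\wedge\dots\wedge d\varphi_m=\mu\,\Omega,
\]
where $\mu$ is a rational function and $\Omega$ is an $m$-form whose coefficients are homogeneous polynomials without a common factor. A rational function $\varphi$ is algebraic over $\C(\varphi_1,\dots,\varphi_m)$ if and only if $d\varphi\wedge\Omega=0$. It follows that $B_L=\{f\in\C[V]: df\wedge\Omega=0\}$ is a graded subalgebra of $A$, and that
\begin{equation}\label{ratio}
F_0\,dF\wedge\Omega=F\,dF_0\wedge\Omega\qquad\text{for all }F\in L.
\end{equation}

The zeros of $\Omega$ form a cone of codimension at least two. So we can choose a generic pair $(a,b)$ such that $F_0(a)\ne0$ and $\Omega(sa+tb)\ne0$ for all $(s,t)\ne(0,0)$.

\begin{lemma}\label{L:split}
There are $e_1,\dots,e_m$ as in Section~\ref{S:model} such that $\Omega(sa+tb)=e_1\wedge\dots\wedge e_m$. Moreover, $m\le q$ and $k_i\ge\vv_i$.
\end{lemma}
\begin{proof}
For generic $x$, and hence for all $x$, the $m$-covector $\Omega(x)$ is decomposable and its contractions with the vectors $\rho(\xi)x$ vanish. Thus $\Omega(sa+tb)$ defines a subbundle of rank $m$ of the trivial bundle $V^*\times\mathbb P^1$, annihilated by $R^*_{sa+tb}$. By the Birkhoff--Grothendieck theorem this subbundle is a sum of line bundles $\mathcal O(1-k_i)$, which gives the $e_i$. The ratio of $\Omega(sa+tb)$ to $e_1\wedge\dots\wedge e_m$ has no zeros or poles on $\C^2\setminus\{0\}$. So it is a constant, which we absorb into $e_1$. Now apply Proposition~\ref{P:minimal}.
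\end{proof}

We apply the notation of Section~\ref{S:model} to these $e_i$. The substitution
\[
x=y+sa+tb
\]
identifies $\C[V][s,t]$ with $S$ as a graded ring, and $d_x$ with $d_y$. The \emph{order} of a non-zero polynomial or form $F$ is the lowest degree in $y$ that occurs in it. The sum of the terms of that degree is its \emph{initial form} $F^\bullet$. For instance, $F_0^\bullet=F_0(sa+tb)$ has order zero. Put
\[
DF=d_yF\wedge\Omega(y+sa+tb).
\]
The kernel of $D$ on $S$ is $B_L[s,t]$. By Lemma~\ref{L:split}, $D$ is the sum of $D_0$, which lowers the degree in $y$ by one, and of terms that do not lower it. We shall use twice the elementary fact that, for any grading, the lowest components of the elements of a finite-dimensional space span a space of the same dimension.

\begin{proposition}\label{P:initial}
If $F\in L[s,t]$ is non-zero, then $F^\bullet\in P$. Consequently, $H_L(z)/(1-z)^2\preceq H_P(z)$.
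\end{proposition}
\begin{proof}
By \eqref{ratio}, we have $F_0\,DF=F\,DF_0$. If $F$ has order $n$, the terms of degree $n-1$ in $y$ give $F_0^\bullet\,D_0F^\bullet=0$. So $F^\bullet\in P$ by Lemma~\ref{L:kernel}. Applying this to homogeneous $F$ of degree $d$, we get $\dim L[s,t]_d\le\dim P_d$.
\end{proof}

\begin{remark}
For an invariant $f$, the part of $f(x)-f(sa+tb)$ linear in $y$ is $\langle df(sa+tb),y\rangle$. The proof of $\deg f_i\ge\vv_i$ in \cite{Vor,BIK} rests on this linear part. Proposition~\ref{P:initial} uses initial forms of all orders.
\end{remark}

We say that $u_i$ \emph{lifts} if $u_i=U^\bullet$ for some homogeneous $U\in B_L[s,t]$, necessarily of degree $k_i$. Put
\begin{equation}\label{theta}
\Theta_k(z)=\frac{(1-z^k)(1-z^{k+2})}{(1-z^{k+1})^2}=1-\frac{z^k}{(1+z+\dots+z^k)^2}.
\end{equation}
For $0<z<1$, the number $\Theta_k(z)$ is less than $1$ and increases with $k$. The next proposition is the key step of the paper.

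\begin{proposition}\label{P:nolift}
If $u_i$ does not lift, then
\[
H_L(z)\le\Theta_{k_i}(z)\prod_{l=1}^m\frac1{1-z^{k_l}},\qquad 0<z<1.
\]
\end{proposition}
\begin{proof}
Put $k=k_i$, and consider all homogeneous $U\in S$ of degree $k$ with $U^\bullet=u_i$. By assumption, $DU\ne0$ for each of them. The coefficients of $DU$ have a fixed total degree, so we can choose $U$ for which the order of $DU$ is maximal. Denote this order by $r-1$, and put $c=(DU)^\bullet$. Since $D_0u_i=0$, we have $r\ge2$.

We claim that $c\notin D_0(S)$. Suppose that $c=D_0h$. Passing to a homogeneous component, we may assume that $h$ has total degree $k$ and degree $r$ in $y$. Then $(U-h)^\bullet=u_i$, while $D(U-h)$ is zero or has order at least $r$. This contradicts the choice of $U$.

Now introduce variables $\tau$ and $w$ of degree $k$, on which $D$ does not act. For $F\in L[s,t,\tau]$ put
\[
G=F|_{\tau=w+U}\in S[w].
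\]
The map $F\mapsto G$ is linear, injective and preserves degrees. The chain rule gives $DG=(DF)|_{\tau=w+U}+\partial_wG\cdot DU$. Together with \eqref{ratio}, this yields
\begin{equation}\label{chain}
F_0\,(DG-\partial_wG\cdot DU)=G\,DF_0 .
\end{equation}
Extend the notion of order to $S[w]$ by giving $w$ the order $r$. Let $G\ne0$ have order $n$, and let $g$ be the sum of its terms of that order. The right-hand side of \eqref{chain} has no terms of order less than $n$. The terms of order $n-1$ on the left therefore give
\[
F_0^\bullet\,(D_0g-c\,\partial_wg)=0 .
\]
So $g$ solves \eqref{twisted}. Hence $\dim L[s,t,\tau]_d\le N_d$, and by Corollary~\ref{C:count}
\[
\frac{H_L(z)}{(1-z)^2(1-z^k)}\preceq\frac{1-z^{k+2}}{(1-z^{k+1})^2}\,H_P(z).
\]
It remains to evaluate at $z\in(0,1)$ and multiply by $(1-z)^2(1-z^k)$.
\end{proof}

\begin{lemma}\label{L:lift}
Suppose that $k_i=\vv_i$ and $u_i$ lifts for all $i\le j$. Then $B_L$ contains algebraically independent homogeneous polynomials of degrees $\vv_1,\dots,\vv_j$.
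\end{lemma}
\begin{proof}
Let $U_i(x,s,t)$ be the lifts. The polynomials $U_i(x,1,0)\in B_L$ have degrees at most $\vv_i$, and their differentials at $x=a$ are the independent covectors $e_i(1,0)$. Expanding the wedge product of these differentials, we find homogeneous components $f_i$ of $U_i(x,1,0)$ with $df_1\wedge\dots\wedge df_j\ne0$. We have $\deg f_i\le\vv_i$, while $\sum\deg f_i\ge\vv_1+\dots+\vv_j$ by Theorem~\ref{T:BIK}. So $\deg f_i=\vv_i$.
\end{proof}

\section{Hilbert series of invariants and vertical indices}\label{S:main}

We can now prove the results announced in the introduction. Throughout this section $\rho$ is an arbitrary representation. The first theorem bounds degrees under the assumption of linear independence alone.

\begin{theorem}[Bounds for linearly independent invariants]\label{T:bound}
Let $L$ be an admissible space of rank $m\ge1$. Then $m\le q$, and
\begin{equation}\label{coef}
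\frac{H_L(z)}{(1-z)^2}\preceq\frac1{(1-z)^2}\prod_{i=1}^m\frac1{1-z^{\vv_i}} .
\end{equation}
In particular, $H_L(z)\le\prod_{i=1}^m(1-z^{\vv_i})^{-1}$ for $0<z<1$. Furthermore, let $w_1\le w_2\le\dots$ be the numbers $\alpha_1\vv_1+\dots+\alpha_m\vv_m$, where $\alpha\in\mathbb Z_{\ge0}^m$, listed with multiplicities. Then any linearly independent homogeneous $F_1,\dots,F_N\in L$ satisfy
\begin{equation}\label{major}
\deg F_1+\dots+\deg F_N\ge w_1+\dots+w_N .
\end{equation}
\end{theorem}
\begin{proof}
Write $n_+=\max(n,0)$. The coefficient of $z^d$ in $H_P(z)$ is $\sum_\alpha(d+1-\sum_i\alpha_ik_i)_+$. It does not decrease when the $k_i$ are replaced by $\vv_i\le k_i$. So \eqref{coef} follows from Lemma~\ref{L:split} and Proposition~\ref{P:initial}.

Comparing the coefficients of $z^{T-1}$ in \eqref{coef}, we get
\[
\sum_{n\le N}(T-\deg F_n)\le\sum_{n\ge1}(T-w_n)_+
\]
for every integer $T\ge1$. This inequality is trivially true for $T=0$. For $T=w_N$ its right-hand side equals $\sum_{n\le N}(T-w_n)$, and \eqref{major} follows.
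\end{proof}

The second theorem is a converse to the estimate $\deg f_i\ge\vv_i$. It produces invariants that attain this estimate as soon as the Hilbert series is large enough at a single point.

\begin{theorem}[Existence of invariants attaining the lower bounds]\label{T:gap}
Let $L$ be an admissible space of rank $m$, for instance $L=A$, and let $1\le j\le m$. Then at least one of the following holds.
\begin{enumerate}
\item There are algebraically independent homogeneous invariants $f_1,\dots,f_j\in B_L$ with $\deg f_i=\vv_i$.
\item For all $0<z<1$,
\begin{equation}\label{gap}
H_L(z)\le\Theta_{\vv_j}(z)\prod_{i=1}^m\frac1{1-z^{\vv_i}} .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that the first statement fails. By Lemma~\ref{L:lift}, there is $i\le j$ such that either $k_i>\vv_i$, or $k_i=\vv_i$ and $u_i$ does not lift. Recall that $k_l\ge\vv_l$ for all $l$. In the first case, Proposition~\ref{P:initial} gives
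\[
H_L(z)\le\frac{1-z^{\vv_i}}{1-z^{\vv_i+1}}\prod_{l=1}^m\frac1{1-z^{\vv_l}}\le\Theta_{\vv_i}(z)\prod_{l=1}^m\frac1{1-z^{\vv_l}} .
\]
In the second case, the same upper bound follows from Proposition~\ref{P:nolift}. Finally, $\Theta_{\vv_i}(z)\le\Theta_{\vv_j}(z)$.
\end{proof}

For an admissible space $L$ of rank $m$, put
\[
\vol L=\limsup_{z\to1^-}\,(1-z)^mH_L(z).
\]
If $L$ is a finitely generated algebra, this is the leading coefficient of the Laurent expansion of $H_L$ at $z=1$, often called the degree of the algebra.

\begin{corollary}\label{C:vol}
We have $\vv_1\cdots\vv_m\vol L\le1$. If
\[
\vv_1\cdots\vv_m\vol L>1-\frac1{(\vv_j+1)^2}
\]
for some $j\le m$, then $B_L$ contains algebraically independent homogeneous invariants of degrees $\vv_1,\dots,\vv_j$.
\end{corollary}
\begin{proof}
Let $z\to1$ in Theorems~\ref{T:bound} and~\ref{T:gap}, and use \eqref{theta}.
\end{proof}

Next we describe the case in which the bound of Theorem~\ref{T:bound} is exact.

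\begin{theorem}[Numerical criterion for polynomiality]\label{T:poly}
Let $B\subset A$ be a graded subalgebra of transcendence degree $m\ge1$ that is algebraically closed in $\C[V]$, for instance $B=A$. The following conditions are equivalent.
\begin{enumerate}
\item $B$ is freely generated by homogeneous invariants of degrees $\vv_1,\dots,\vv_m$.
\item $H_B(z)=\prod_{i=1}^m(1-z^{\vv_i})^{-1}$ for at least one $z\in(0,1)$.
\item $\vv_1\cdots\vv_m\vol B=1$.
\item $\vv_1\cdots\vv_m\vol B>1-(\vv_m+1)^{-2}$.
\end{enumerate}
If $B=A$ and $\rho$ has no proper semi-invariants, then $m=q$, and these conditions hold if and only if $A$ is a polynomial algebra.
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2$ and $1\Rightarrow3\Rightarrow4$ are clear. Assume Condition 2 or 4. By Theorem~\ref{T:gap} or Corollary~\ref{C:vol} with $j=m$, the algebra $B$ contains algebraically independent homogeneous $f_1,\dots,f_m$ of degrees $\vv_1,\dots,\vv_m$. The Hilbert series of $\C[f_1,\dots,f_m]$ already equals the upper bound for $H_B$ given by Theorem~\ref{T:bound}. So $B=\C[f_1,\dots,f_m]$.

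If there are no proper semi-invariants, then $A$ has transcendence degree $q$ by \cite[Proposition 4.1 and Lemma 4.6]{OVdB}. If moreover $A$ is a polynomial algebra, its free generators can be chosen homogeneous, and Condition 1 follows from Theorem~\ref{T:BIK}.
\end{proof}

\begin{remark}
If $q$ independent homogeneous invariants of degrees $\vv_1,\dots,\vv_q$ are given, then Condition 4 holds for $A$. So Theorem~\ref{T:poly} contains the sufficient condition for polynomiality from \cite[Theorem 5.11]{BIK}. It needs no such invariants in advance, and also covers $m<q$.
\end{remark}

\begin{remark}
For an arbitrary $\rho$, Theorem~\ref{T:poly} decides whether the algebra generated by all semi-invariants is polynomial. The reduction is the usual truncation, cf.\ \cite[\S3]{OVdB}. Let $M\ltimes N$ be a Levi decomposition of the smallest algebraic subgroup of $\mathrm{GL}(V)$ whose Lie algebra contains $\rho(\g)$, and put $H=[M,M]\ltimes N$. The group $H$ is connected and has no non-trivial characters, and $(M\ltimes N)/H$ is a torus. Hence the semi-invariants of $\g$ span $\C[V]^H$, and the last statement of the theorem applies to the Lie algebra of $H$, with its own vertical indices.
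\end{remark}

We finish with a consequence for algebraically independent invariants. Multiplying the inequalities of Theorem~\ref{T:BIK} gives \eqref{product} only with $\delta$ replaced by $1$.

\begin{corollary}\label{C:product}
Let $f_1,\dots,f_m$ be algebraically independent homogeneous invariants, and let $\delta$ be the number of irreducible components of their generic common level set. Then
\begin{equation}\label{product}
\deg f_1\cdots\deg f_m\ge\delta\,\vv_1\cdots\vv_m .
\end{equation}
If the ratio of the right-hand side to the left-hand side exceeds $1-(\vv_m+1)^{-2}$, then the algebraic closure of $\C[f_1,\dots,f_m]$ in $\C[V]$ is freely generated by invariants of degrees $\vv_1,\dots,\vv_m$.
\end{corollary}
\begin{proof}
Let $B$ be this algebraic closure, and let $K$ be the algebraic closure of $\C(f)=\C(f_1,\dots,f_m)$ in $\C(V)$. Then $\delta=[K:\C(f)]$. Multiplication by a suitable non-zero element of $\C[f]$ makes any given element of $K$ integral over $\C[f]$, and hence polynomial. So $B$ spans $K$ over $\C(f)$, and contains $\delta$ homogeneous elements that are linearly independent over $\C[f]$. Therefore $\vol B\ge\delta/\prod\deg f_i$. Now apply Corollary~\ref{C:vol} and Theorem~\ref{T:poly}.
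\end{proof}

\section{Sharpness of the estimates}\label{S:examples}

The inequalities of Theorem~\ref{T:bound} are attained whenever Condition 1 of Theorem~\ref{T:poly} holds, for example for the adjoint representation of a semisimple Lie algebra. In this section we show that Theorem~\ref{T:gap} is sharp as well, and then examine two possible strengthenings of our results.

\subsection{Representations for which the improved bound is exact}

Fix an integer $v\ge1$. On $V=\C^{v+5}$, with coordinates $x_1,x_2,x_3,y_1,y_2,p_1,\dots,p_v$, consider the linear vector fields
\[
\xi_0=x_1\partial_{y_1}+x_2\partial_{y_2}+x_3\partial_{p_1},\qquad
\xi_i=x_1\partial_{p_i}-x_3\partial_{p_{i+1}}\quad(1\le i\le v-1).
\]
They commute and are nilpotent. So they define a representation of the $v$-dimensional abelian Lie algebra without proper semi-invariants. Its generic orbits have dimension $v$, and $q=5$.

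\begin{proposition}\label{P:sharp}
The vertical indices of this representation are $1,1,1,2,v$, up to order. Let $j$ be the number of indices not exceeding $v$, so that $\vv_j=v$. Then $A$ has rank $5$, there are no algebraically independent homogeneous invariants of degrees $\vv_1,\dots,\vv_j$, and \eqref{gap} with $L=A$ is an equality for all $z$.
\end{proposition}
\begin{proof}
On a generic plane, neither $x_1,x_2$ nor $x_1,x_3$ have a common zero other than the origin. In particular, on this plane $x_3^v=x_1P_1+x_2P_2$ for some binary forms $P_1,P_2$ of degree $v-1$. The covectors
\[
dx_1,\quad dx_2,\quad dx_3,\quad x_1dy_2-x_2dy_1,\quad\sum_{i=1}^vx_3^{v-i}x_1^{i-1}dp_i-P_1dy_1-P_2dy_2
\]
annihilate all the $\xi_i$, and are independent at every non-zero point of the plane. By the observation following Proposition~\ref{P:minimal}, the vertical indices are $1,1,1,2,v$.

Put $Q=\sum_ix_3^{v-i}x_1^{i-1}p_i$. Then $\xi_0Q=x_3^v$, and $\xi_iQ=0$ for $i\ge1$. By Lemma~\ref{L:kernel}, applied to the variables $p$ with $(s,t)=(x_1,x_3)$, the polynomials killed by $\xi_1,\dots,\xi_{v-1}$ are the polynomials in $x,y,Q$. So an invariant of degree at most $v$ has the form $\alpha Q+f(x,y)$ with $\alpha\in\C$. Applying $\xi_0$ and setting $x_1=x_2=0$, we get $\alpha=0$. The invariants depending only on $x,y$ have transcendence degree $4$, and the linear ones are spanned by $x_1,x_2,x_3$. Since $j=5$ for $v\ge2$ and $j=4$ for $v=1$, the first alternative of Theorem~\ref{T:gap} fails.

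On the other hand, $A$ contains $x_1,x_2,x_3$ and
\[
\Delta=x_1y_2-x_2y_1,\qquad f_1=x_1Q-x_3^vy_1,\qquad f_2=x_2Q-x_3^vy_2 .
\]
The five polynomials $x_1,x_2,x_3,\Delta,f_1$ are algebraically independent. The relations among all six are thus generated by the irreducible relation $x_1f_2-x_2f_1+x_3^v\Delta=0$. So the subalgebra they generate has Hilbert series
\[
\frac{1-z^{v+2}}{(1-z)^3(1-z^2)(1-z^{v+1})^2}=\frac{\Theta_v(z)}{(1-z)^3(1-z^2)(1-z^v)} .
\]
This is the right-hand side of \eqref{gap}. By Theorem~\ref{T:gap}, the subalgebra is all of $A$.
\end{proof}

Thus the factor in Theorem~\ref{T:gap} and the threshold in Corollary~\ref{C:vol} are optimal for every value of $\vv_j$. The threshold in Theorem~\ref{T:poly} is optimal for every $\vv_m\ge2$.

\subsection{Two statements that cannot be strengthened}

One might expect \eqref{major} to hold term by term, as Theorem~\ref{T:BIK} does. This fails even for a simple Lie algebra.

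\begin{example}
Let $\mathrm{sl}(3)$ act on $3\times5$ matrices by left multiplication. By \cite[Proposition 6.2]{BIK}, the vertical indices are $2,2,2,2,2,2,3$. So only eight of the numbers $w_n$ are at most $3$. However, the constant $1$ and the ten $3\times3$ minors are eleven linearly independent invariants of degree at most $3$. Hence $\deg F_n\ge w_n$ fails for $n=9$, and the factor $(1-z)^{-2}$ in \eqref{coef} cannot be replaced by $(1-z)^{-1}$.
\end{example}

The absence of proper semi-invariants was used only in the last statement of Theorem~\ref{T:poly}. Without it, no criterion for the polynomiality of $A$ in terms of Jordan--Kronecker invariants and $H_A$ is possible. The following example imitates a well-known one of Stanley for finite groups \cite{Sta}.

\begin{example}
Let a two-dimensional abelian Lie algebra act diagonally on $\C^3\oplus\C^2$, with one basis element acting on each summand. Denote the coordinates by $x_1,x_2,x_3$ and $y_1,y_2$. For the weights $(1,-2,-2)$ and $(1,-2)$, we get the polynomial algebra
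\[
A=\C[x_1^2x_2,\ x_1^2x_3,\ y_1^2y_2].
\]
For the weights $(2,-1,-1)$ and $(1,-5)$, we get
\[
A=\C[x_1x_2^2,\ x_1x_2x_3,\ x_1x_3^2,\ y_1^5y_2],
\]
which has one relation of degree $6$ and is not polynomial. In both cases $H_A(z)=(1-z^3)^{-3}$, and a generic pencil consists of three vertical blocks of heights $1,2,2$.
\end{example}

\end{document}
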